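\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}

\title{Towards Brzozowski's Conjecture for $x^2=x^3$:\\
All Squares but the Wrapped Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brzozowski conjectured that the congruence on words generated by $x^n=x^{n+1}$
has regular classes. This is known for every $n$ except $n=2$.

We do not settle the case $n=2$, but we reduce the gap to one explicit kind of
relation. We define a decidable set of squares, called wrapped, and a congruence
which contains all the relations $x^3=x^4$ and which, together with the relations
$zz=zzz$ for wrapped $zz$, generates the congruence of the conjecture.
We prove that it has star-free classes and a decidable word problem.
As a corollary, the conjecture holds for every class in which no wrapped square
occurs, and this condition is decidable.
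\end{abstract}

\section{Introduction}
This paper is about the effect on a word of repeatedly replacing squares by cubes
and cubes by squares.

\medskip
\textbf{Non-counting classes.}
Let $\sim_n$ be the least congruence on $A^*$ such that $x^n\sim_n x^{n+1}$ for all
words $x$, where $A$ is a finite alphabet. The quotient is a free Burnside monoid.
Every star-free language is a union of classes of some $\sim_n$, and Brzozowski asked
whether these classes are themselves regular~\cite{BCG71,Brz80}.

For $n=1$ the quotient is finite, by a theorem of Green and Rees~\cite{GR52}.
The larger exponents were solved in the early 90s: by de Luca and Varricchio for
$n\ge5$~\cite{dLV90}, McCammond for $n\ge6$~\cite{McC91}, do Lago for
$n\ge4$~\cite{dL96} and Guba for $n\ge3$~\cite{Guba93}. We refer to~\cite{dLS01}
for a survey.

\medskip
\textbf{The exponent two.}
For $n=2$, both the conjecture and the word problem are open.
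Plyushchenko reduced them to the binary alphabet~\cite{Ply11}, and Plyushchenko and
Shur solved them for the binary classes containing an almost overlap-free
word~\cite{PS11a,PS11b}.

The difficulty is that a word can behave as a square while being much shorter than
one. For instance $ababbaba\sim_2 (ababb)^2aba$, although the left-hand side has
length $8$ and the inserted period has length $5$. Do Lago identified the property
that keeps this phenomenon under control, which he called
\emph{stability}~\cite{dL96}: a word in which a period can be inserted should have
no shorter period.

\medskip
\textbf{Contributions.}
We obtain two results.
\begin{itemize}
\item Stability holds with exponent $2$ once the wrapped words are set aside.
A square $zz$ can be wrapped only if the whole of $z$ lies inside one repetition
of a shorter period.
\item The resulting congruence, which lies between $\sim_3$ and $\sim_2$, has
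star-free classes and computable normal forms.
\end{itemize}
The conjecture for $\sim_2$ itself remains open. What is new compared
to~\cite{Guba93} is the exponent $2$, and compared to~\cite{PS11a,PS11b}, that the
result concerns all words over all alphabets, at the price of omitting some relations.

Our rewriting system is modelled on do Lago's productions, and the route from
stability to confluence and regularity is his~\cite{dL96}. Our main addition is the
proof of stability, which is a descent in the style of Euclid's algorithm.

\medskip
\textbf{Structure of this document.}
Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:conj} states the results
and defines the rewriting system. Stability is proved in Section~\ref{sec:stab}, and
regularity in Section~\ref{sec:reg}.

\section{Definitions}\label{sec:defs}
\textbf{Words.}
For a finite or infinite word $W$ indexed by integers, $W(i)$ is the letter at
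position $i$, and $W[i,j]=W(i)\cdots W(j-1)$ is the content of the interval $[i,j]$.
A word has period $p\ge1$ if any two of its letters at distance $p$ are equal. In
particular, every $p\ge|w|$ is a period of $w$.

We write $x^\infty$ for the bi-infinite repetition of $x$, and call its factors
\emph{$x$-periodic}. If $x$ is primitive, then a factor of $x^\infty$ of length at
least $|x|$ occurs at only one position modulo $|x|$. We also use the theorem of Fine
and Wilf~\cite{FW65}: a word of length at least $p+q$ with periods $p$ and $q$ has
period $\gcd(p,q)$.

\medskip
\textbf{Divisors.}
Given a congruence $\approx$, a word $f$ \emph{divides} $w$ if $ufv\approx w$ for some
$u$ and $v$.

\medskip
\textbf{Symmetry.}
All our definitions are invariant under reversal. Each statement therefore has a
mirror image, with the same proof.

\section{The conjecture}\label{sec:conj}
We first state the conjecture and our results, and then construct the objects that
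they refer to.

\subsection{Statement of the results}
\begin{framed}
\noindent\textbf{Conjecture (Brzozowski).}
Every class of $\sim_2$ is a regular language.
\end{framed}

\begin{theorem}\label{thm:main}
There exist a congruence $\approx$ on $A^*$ and a decidable set of squares, called
wrapped, such that:
\begin{enumerate}
\item ${\sim_3}\subseteq{\approx}\subseteq{\sim_2}$, and $\sim_2$ is generated by
$\approx$ and the pairs $(zz,zzz)$ with $zz$ wrapped;
\item if $zz$ is wrapped, then $z$ divides, modulo $\approx$, the cube of a word
shorter than $z$;
\item every class of $\approx$ has a unique shortest word, which is computable;
\item every word has finitely many divisors modulo $\approx$, and its class is a
star-free regular language.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If no word of the $\approx$-class of $w$ contains a wrapped square, then the
$\sim_2$-class of $w$ is regular. Given $w$, this hypothesis is decidable.
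\end{corollary}

\subsection{The rewriting system}
We define by induction on the length a set of primitive words, the \emph{bases}, and
for each base $x$ a set of $x$-periodic words, the \emph{$x$-full} words. Conjugate
bases are identified. The \emph{rules} of a base $x$ are the following: an
$x$-periodic word $v$ is rewritten into its prefix of length $|v|-|x|$, provided that
this prefix is $x$-full. The congruence $\approx$ is generated by all the rules.

\medskip
\textbf{Steps.}
Assume that the bases shorter than $n$ and their full words are defined, and let
$N\le n$. A word is \emph{$N$-reduced} if no rule of a base shorter than $N$ applies
to it. For a letter $a$, we call $w\to wa$ a \emph{right $N$-step} if, for some base
$x$ shorter than $N$, the word $w$ has an $x$-full suffix $b$ such that $ba$ is
$x$-periodic. Left $N$-steps are symmetric. A step loses no information:
\begin{equation}\label{eq:step}
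\text{if $w\to wa$ is a step, then $w\approx wav$ for some word $v$,}
\end{equation}
because a rule of $x$ lets us append a whole period to $b$.

\medskip
\textbf{Bases.}
A base of length $n$ is a primitive word $z$ of length $n$ such that $Z=z^\infty$ is
$n$-reduced. For a position $j$, let $\rho_Z(j)$ be the least $k\ge j$ such that
$Z[-\infty,k]\to Z[-\infty,k+1]$ is not a right $n$-step. Define $\lambda_Z(i)\le i$
symmetrically. These values are finite by Lemma~\ref{lem:tail} below. Both maps are
non-decreasing and commute with the translation by $n$. Let $i^+$ be the largest
position such that $\lambda_Z(i^+)=\lambda_Z(i)$.

\begin{definition}\label{def:full}
An interval $[i,j]$ of $Z$ is:
\begin{itemize}
\item \emph{long} if $\rho_Z(j)-\lambda_Z(i)\ge 2n$;
\item \emph{right-wrapped} if there are a base $x$ shorter than $z$ and a position
$k>\rho_Z(j)$ such that the shortest $x$-full factor of $Z$ ending at $k$ exists and
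starts before $i^++n$;
\item \emph{wrapped} if it is right-wrapped or satisfies the mirror condition;
\item \emph{full} if it is long and not wrapped.
\end{itemize}
The $z$-full words are the contents of the full intervals. A \emph{wrapped square} is
a word $zz$, with $z$ a base, which is not $z$-full.
\end{definition}

Here are two examples. For $z=ababb$, the interval $[5,13]$ has content $ababbaba$.
The $ab$-full words $abab$ and $baba$ at its two ends give $\lambda_Z(5)=4$ and
$\rho_Z(13)=14$, so it is long, and one checks that it is full. This yields the
relation mentioned in the introduction.

For $z=bcababca$, the word $Z$ contains $(abcab)^2$ at $[7,17]$. This factor starts
inside the first copy of $z$ and ends just after the second one, and $zz$ is wrapped.

\section{Stability of the full words}\label{sec:stab}
The aim of this section is the following theorem. Its first item is stability.

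\begin{theorem}\label{thm:stab}
Let $x$ be a base of length $p$ and $X=x^\infty$.
\begin{description}
\item[(S1)] No long interval of $X$ has a period smaller than $p$. In particular,
$x$-full words have length at least $p$.
\item[(S2)] An $x$-periodic word with an $x$-full factor is $x$-full.
\item[(S3)] If $w\to w'$ is a left or right $p$-step and $w'$ is $x$-full, then $w$ is
$x$-full.
\item[(S4)] If $i\le k$ and $k-\lambda_X(i)\ge p$ or $\rho_X(k)-i\ge p$, then $X[i,k]$
occurs in $X$ only at positions congruent to $i$ modulo $p$.
\end{description}
\end{theorem}

The proof is by induction on the length of the base. For the rest of the section we
fix $n$ and assume (S1)--(S4) for the bases shorter than $n$.

\subsection{Tails}
A \emph{tail of order $N\le n$} is a triple $(h,c,a)$, where $h,c$ are finite words and
$a$ is a letter, such that:
\begin{itemize}
\item $hc$ is $N$-reduced and is obtained from $h$ by right $N$-steps;
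\item $hc\to hca$ is not a right $N$-step.
\end{itemize}
A \emph{head} $(\ell,c,g)$ is the mirror notion. Note that
$(\varepsilon,\varepsilon,a)$ is a tail of order $1$ for every letter $a$.

\begin{lemma}\label{lem:tail}
Let $(h,c,a)$ be a tail of order $N$ with $c\ne\varepsilon$, and index $W=hca$ so that
$h$ ends at $j$. Let $x$ be a longest base witnessing the first step, let $p=|x|<N$,
and let $b=W[s,j]$ be the shortest $x$-full suffix of $h$. Let $j_1$ be maximal such
that $W[s,j_1]$ is $x$-periodic. Then:
\begin{enumerate}
\item $j<j_1<j+p$ and $j_1\le j+|c|$;
\item writing $c=W[j,j_1]\,c'$, the triple $(W[s,j_1],c',a)$ is a tail of order $p$,
and $(b,c,a)$ is a tail of order $p+1$;
\item no occurrence of $b$ in $hc$ ends after $j$;
\item $|c|\le(N-1)(N-2)/2$, and $|c|$ is smaller than every period of $hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S2), each $W[s,r]$ with $j\le r\le j_1$ is $x$-full. As $a$ does not give a step,
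$j_1\le j+|c|$, and as $hc$ is $N$-reduced, $j_1<j+p$.

We start with an observation. Let $j_1\le r\le j+|c|$, and assume that the letters at
positions $j_1,\dots,r-1$ are added by $p$-steps. If $W[s',r]$ is $x'$-full with
$p\le|x'|<N$, then so is $W[s',j_1]$. Indeed, if $r>j_1$, the full word witnessing the
last step, extended by that letter, has a period smaller than $p$. By (S1) it starts
after $s'$. So (S3) removes the last letter of $W[s',r]$, and we repeat.

We deduce by induction on $r$ that every step from $j_1$ on is a $p$-step. Suppose that
the step at $r$ is witnessed by an $x'$-full word $W[s',r]$ with $|x'|\ge p$. Then
$W[s',j_1]$ is $x'$-full and $W[s',j_1+1]$ is $x'$-periodic.
\begin{itemize}
\item If $|x'|=p$, then $W[s,j_1+1]$ is $x$-periodic, against the choice of $j_1$.
\item If $|x'|>p$, then $s'<s$ by (S1), and $W[s',j]$ is $x'$-full by (S3). So $x'$
witnesses the first step, against the choice of $x$.
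\end{itemize}
By (S1), a full word of a base shorter than $p$ cannot contain $b$, so the witnesses of
these steps start after $s$. This proves item 2.

An occurrence of $b$ cannot end in $(j,j_1]$, since $|b|\ge p$, $x$ is primitive and
$j_1-j<p$. If one ends after $j_1$, the observation shows again that $W[s,j_1+1]$ is
$x$-periodic. This proves item 3.

The first bound of item 4 follows by iterating items 1 and 2, and the second one from
item 3. \qed
\end{proof}

Let $Y$ be a bi-infinite word. A tail $(h,c,a)$ is \emph{attached to $Y$ at $j$} if $h$
is a suffix of $Y[-\infty,j]$. It \emph{leaves $Y$} if moreover the first letter of
$ca$ is not $Y(j)$. It is \emph{minimal} if no tail $(h',c,a)$ of smaller order is
attached to $Y$ at $j$.

The next lemma is the only place in this section where we use that full words are not
wrapped.

\begin{lemma}\label{lem:shift}
Let $(h,c,a)$ be a minimal tail attached to $Y$ at $j$, with $c\ne\varepsilon$. Let
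$W=Y[-\infty,j]\,c$, and let $x,p,s,j_1,c'$ be as in Lemma~\ref{lem:tail}.
\begin{enumerate}
\item There is a tail $(h',c',a)$ of order $p$, attached to $Y$ at $j_1-p$ and leaving
$Y$, such that $h'c'=W[s+p,j+|c|]$.
\item If $t<s+p$ and $0<d\le t-s$, then $W(r)\ne W(r-d)$ for some $r$ with
$t\le r<\min(j_1,j+d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index $X=x^\infty$ so that $X[s,j_1]=W[s,j_1]$. We first show that
\begin{equation}\label{eq:min}
j_1>\rho_X(j).
\end{equation}
Otherwise the letters of $W[j,j_1]$ are added by $p$-steps in $X$, whose witnesses start
after $s$ by (S1). Then $(W[s,j],c,a)$ is a tail of order $p$, which contradicts
minimality.

For item 1, let $h'=W[s+p,j_1]=Y[s,j_1-p]$. The first letter of $c'a$ differs from
$X(j_1)=Y(j_1-p)$. It remains to see that $c'$ is added to $h'$ by $p$-steps. If
$c'\ne\varepsilon$, apply Lemma~\ref{lem:tail} to the tail $(W[s,j_1],c',a)$. It gives a
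base $x_2$ shorter than $x$ such that $c'$ is added by $p$-steps to the shortest
$x_2$-full factor $b_2$ of $X$ ending at $j_1$. The interval $[s,j]$ of $X$ is not
right-wrapped, so by~\eqref{eq:min} the word $b_2$ starts at or after $s+p$. Hence it is
a suffix of $h'$.

For item 2, assume that there is no such $r$, and note that $d<p$.
\begin{itemize}
\item Suppose $j_1\le j+d$. Then $X[s+p,j_1]$ also occurs at $s+p-d$. Since $[s,j]$ is
long, $\lambda_X(s+p)\le\rho_X(j)-p<j_1-p$. This contradicts (S4).
\item Suppose $j_1>j+d$. For $s\le r<j+d-p$ we get $X(r)=X(r+p)=X(r+p-d)$. So $X[s,j]$
has period $p-d$, which contradicts (S1). \qed
\end{itemize}
\end{proof}

\subsection{Halves}
Let $Y$ be a bi-infinite word with least period $m$. An interval $[i,k]$ is a
\emph{left half} of $Y$ if there is a head $(\ell,c_0,g)$ such that $g$ is a prefix of
$Y[i,\infty]$, the word $\ell c_0$ is a suffix of $Y[-\infty,i]$, and
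$|c_0|+k-i\ge m$. In other words, left steps extend it to a whole period. Right halves
are symmetric.

A left half remains one when $i$ decreases: we shorten $c_0$, and once it is exhausted
we use the empty head of order $1$.

The key fact is that a left half, followed by its next letter, cannot be produced by a
tail that leaves $Y$. We do not assume that $Y$ is reduced.

\begin{proposition}\label{prop:half}
Let $[i,k]$ be a left half of a periodic word $Y$, and let $a=Y(k)$. There is no tail
$(h,c,a)$, attached to $Y$ at some $j$ and leaving $Y$, such that $Y[-\infty,j]\,c$ ends
with $Y[i,k]$. The mirror statement holds for right halves.
\end{proposition}

\begin{proof}
Among the counterexamples to either statement, choose one that minimises first the least
period $m$ of $Y$, and then the order of the tail or head that leaves $Y$. By symmetry
it concerns a left half. Its tail is minimal.

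\medskip
\emph{Normalisation.}
Let $W=Y[-\infty,j]\,c$ and $e=|c|$. Decrease $i$ as long as $Y[i,k]$ remains a suffix of
$W$. This stops: otherwise $W=Y[-\infty,k]$ up to a translation, necessarily by a
multiple of $m$, and the tail would not leave $Y$.

Choose coordinates with $i=0$, and translate $j$ by a multiple of $m$ so that
$t=j+e-k$ satisfies $0<t\le m$. Thus
\begin{equation}\label{eq:occ}
W[t,j+e]=Y[0,k]\qquad\text{and}\qquad W(t-1)\ne Y(-1).
\end{equation}

\emph{Locating the tail.}
We claim that the tail can be replaced by a tail $(b,c,a)$ with $b=Y[s,j]$, and that
\begin{equation}\label{eq:loc}
0\le s,\qquad k<j,\qquad t\le j,\qquad t<m.
\end{equation}
If $c$ is empty, take $s=j=t+k$; the first three inequalities are then clear. Otherwise,
take $x,p,s,j_1$ and $b$ from Lemma~\ref{lem:tail}.
\begin{itemize}
\item If $t\ge s+p$, then Lemma~\ref{lem:shift}(1) gives a counterexample with the same
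$Y$ and a smaller order. So $t<s+p\le j$.
\item If $s<0$, then~\eqref{eq:occ} contradicts Lemma~\ref{lem:shift}(2) with $d=t$. So
$s\ge0$.
\item If $k\ge j$, then by~\eqref{eq:occ} the word $b$ occurs in $bc$ ending at $j+t$,
against Lemma~\ref{lem:tail}(3). So $k<j$.
\end{itemize}
In both cases the first letter of $ca$ is $Y(j-t)$, by~\eqref{eq:occ}. It differs from
$Y(j)$, so $t\ne m$. This proves the claim.

\medskip
\emph{Locating the head.}
Let $(\ell,c_0,g)$ be a head witnessing that $[0,k]$ is a left half, and let
$\mu=m-|c_0|$. We have $\mu\le k$, and $\mu\ge1$ by Lemma~\ref{lem:tail}(4). Note that
$\ell=Y(\mu-1)$.

If $c_0$ is empty, let $E=0$. Otherwise, the mirror image of Lemma~\ref{lem:tail} gives a
base $y$ of some length $q$, a $y$-full word $Y[0,E]$, and a least position $i_1<0$ such
that $Y[i_1,E]$ is $y$-periodic. We have $q\le m$ by (S1). Moreover $q\ne m$, since
otherwise $Y=y^\infty$ and $i_1$ would not exist. In both cases we can take $g=Y[0,E]$.

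We now build a counterexample with a smaller period.

\medskip
\emph{First case: $E\le j$.}
By~\eqref{eq:occ} and $k<j$, the word $W[0,j+e]\,a$ has period $t$. Let $Y'$ be its
$t$-periodic extension, so that $Y'[0,j]=Y[0,j]$. The least period of $Y'$ is at most
$t<m$.

The tail $(b,c,a)$ lies in $Y'$, and $e+j-\mu=t+k-\mu\ge t$. So $[\mu,j]$ is a right half
of $Y'$, and it is preceded by $\ell$.

The head $(\ell,c_0,g)$ is attached to $Y'$ at $0$. It leaves $Y'$, because the last
letter of $\ell c_0$ is $Y(-1)$, whereas $Y'(-1)=W(t-1)$. Finally, $c_0\,Y'[0,\infty]$
begins with $Y[\mu-m,j]$, hence with $Y[\mu-m,j-m]=Y'[\mu,j]$. This is a counterexample
to the mirror statement.

\medskip
\emph{Second case: $E>j$.}
Index $Y'=y^\infty$ so that $Y'[i_1,E]=Y[i_1,E]$. Its least period is $q<m$. Since $[0,E]$
is long in $Y'$, we have
\[
k-\lambda_{Y'}(0)\ge q\qquad\text{or}\qquad\rho_{Y'}(E)-k\ge q .
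\]

If the first inequality holds, then $[0,k]$ is a left half of $Y'$, followed by $a$. The
tail $(b,c,a)$ is attached to $Y'$ at $j$, and it leaves $Y'$ because $Y'(j)=Y(j)$.
By~\eqref{eq:occ}, the word $Y'[-\infty,j]\,c$ ends with $Y'[0,k]$. This is a
counterexample.

If the second inequality holds, then $[\mu,E]$ is a right half of $Y'$, because
$\mu\le k$, and it is preceded by $\ell$. Write $c_0=c_0'\,Y[i_1,0]$. By
Lemma~\ref{lem:tail}(2), the triple $(\ell,c_0',Y[i_1,E])$ is a head. It is attached to
$Y'$ at $i_1$, and it leaves $Y'$ by the choice of $i_1$. The word $c_0'\,Y'[i_1,\infty]$
begins with $Y[\mu-m,E]$, hence with $Y[\mu-m,E-m]=Y'[\mu,E]$. This is a counterexample
to the mirror statement.

\medskip
Each case contradicts the minimality of $m$. \qed
\end{proof}

\subsection{The induction step}
Let $z$ be a base of length $n$ and $Z=z^\infty$. We prove the four items of
Theorem~\ref{thm:stab} for $z$, omitting the index $Z$ of $\lambda$ and $\rho$.

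\medskip
\textbf{Proof of (S4).}
By symmetry, assume $k-\lambda(i)\ge n$, so that $[i,k]$ is a left half. Suppose that
$Z[i,k]$ occurs at a position not congruent to $i$. Extend both occurrences to the right
until they disagree, which happens because $n$ is the least period of $Z$. The empty tail
attached at the end of the second occurrence contradicts Proposition~\ref{prop:half}.

\medskip
\textbf{Proof of (S1).}
Suppose that $[i,j+n]$ is long and has period $n-d$, with $0<d<n$. Then
\begin{equation}\label{eq:d}
Z(r)=Z(r-d)\qquad\text{for } i\le r<j+d .
\end{equation}
Let $k=\rho(j)$. We have $k-\lambda(i)\ge n$, and $i-\lambda(i)<n$ by
Lemma~\ref{lem:tail}(4). So $i<k$, and $[i,k]$ is a left half. If $k\le j+d$,
then~\eqref{eq:d} contradicts (S4).

Hence $k>j+d$. Take a minimal tail $(h,Z[j,k],Z(k))$ attached to $Z$ at $j$, with $p$,
$s$ and $b$ as in Lemma~\ref{lem:tail}. There are three cases.
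\begin{itemize}
\item If $i\ge s+p$, then Lemma~\ref{lem:shift}(1) contradicts
Proposition~\ref{prop:half}.
\item If $i<s+p$ and $d\le i-s$, then~\eqref{eq:d} contradicts Lemma~\ref{lem:shift}(2)
with $t=i$.
\item If $d>i-s$, then by~\eqref{eq:d} the word $b$ occurs ending at $j+d<k$, against
Lemma~\ref{lem:tail}(3).
\end{itemize}

\textbf{Proof of (S2) and (S3).}
By (S1), a $z$-full word has a single occurrence modulo $n$, so we can argue on intervals.
As $\lambda$, $\rho$ and $i\mapsto i^+$ are non-decreasing, enlarging a full interval keeps
it long and not wrapped. This gives (S2). Whether $[i,j]$ is full depends only on
$\lambda(i)$ and $\rho(j)$, and an $n$-step changes neither. This gives (S3), and completes
the proof of Theorem~\ref{thm:stab}. \qed

\section{Regularity of the classes}\label{sec:reg}
We now derive Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from
Theorem~\ref{thm:stab}.

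A \emph{run} of a word is a maximal $x$-periodic interval containing an $x$-full word, for
some base $x$. It is \emph{reducible} if a rule of $x$ applies in it. All such applications
have the same effect, which is to shorten the run by $|x|$ letters. By (S1), a reducible run
has length at least $2|x|$.

\subsection{Comparison with the Burnside congruences}
\begin{lemma}\label{lem:sound}
We have ${\approx}\subseteq{\sim_2}$.
\end{lemma}

\begin{proof}
Let $z$ be a base of length $n$, and assume that the rules of the shorter bases hold modulo
$\sim_2$. For a $z$-periodic word $v$ with $|v|\ge n$, let $v^+$ be its periodic extension by
$n$ letters. It begins and ends with $v$. We prove that $v\sim_2v^+$ when $v$ is the content
of a long interval.

This is clear if $|v|\ge2n$. By (S1), no full word of a shorter base contains a long interval.
So the steps defining $\lambda$ and $\rho$ extend $v$ to length at least $2n$, using only
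witnesses inside the current interval.

It is thus enough to treat one step, say $v\to va$ with $va\sim_2(va)^+=v^+a$.
By~\eqref{eq:step} we have $v\sim_2vau$ for some $u$. As $v^+$ ends with $v$, we obtain
$v\sim_2vau\sim_2v^+au\sim_2v^+$. \qed
\end{proof}

\begin{lemma}\label{lem:wrapped}
Let $z$ be a base. The word $z^3$ is $z$-full. If $zz$ is wrapped, then $z$ divides $x^3$ for
some base $x$ shorter than $z$.
\end{lemma}

\begin{proof}
Let $n=|z|$ and let $[i,j]$ be a long wrapped interval of $Z=z^\infty$, say right-wrapped. So
there is a full word $Z[s,k]$ of a shorter base with $k>\rho(j)$ and $s<i^++n$.

We claim that some full word of a shorter base extends by left steps to an interval containing
$I=[\lambda(i)+n,\rho(j)+1]$. If $i^+=\lambda(i)$, then $Z[s,k]$ contains $I$. Otherwise, by
Lemma~\ref{lem:tail}(2), some full word $Z[i^++n,E]$ extends by left steps to
$[\lambda(i)+n,E]$. If $E>k$ we take this word, and if $E\le k$ we take $Z[s,k]$. This proves
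the claim.

If $j-i\ge3n$, then $I$ has length more than $2n$. The full word of the claim is then long in
$Z$ and has a period smaller than $n$, against (S1). Hence $z^3$ is $z$-full.

If $[i,j]=[0,2n]$, then $I$ contains $z$. By~\eqref{eq:step}, $z$ divides an $x$-full word with
$|x|<n$, hence a power of $x$. Since $x^3$ is $x$-full, $z$ divides $x^3$. \qed
\end{proof}

\begin{lemma}\label{lem:root}
For every non-empty word $y$, there are a base $z$, an integer $l\ge1$ and words $u,u'$ such
that $y^k\approx uz^{lk}u'$ for all $k\ge2$.
\end{lemma}

\begin{proof}
We use induction on $|y|$. The cases where $y$ is a base or a proper power are immediate.
Otherwise, $y^\infty$ has a reducible run $R$ whose base has length $p<|y|$. By the theorem of
Fine and Wilf, $2p\le|R|<|y|+p$. View $y^\infty$ as a sequence of blocks $y$. In each case below
we find a word $y'$ of length $|y|-p$ to which the induction hypothesis applies.
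\begin{itemize}
\item If $R$ lies inside a block, then $y\approx y'$, where $y'$ is obtained by reducing $R$.
\item If $R$ meets exactly two blocks, then it has at least $p$ letters in one of them, say the
first. Writing $y=y'v$ with $|v|=p$, we get $yy\approx y'y$, hence $y^k\approx y'^kv$.
\item If $R$ meets three blocks, then it contains the middle one, and $y=y'v=v'y'$ with $|v|=p$.
Consecutive translates of $R$ overlap in fewer than $p$ letters, so reducing one leaves the others
intact. Hence $y^k\approx y\,y'^{k-2}y=v'y'^kv$. \qed
\end{itemize}
\end{proof}

By Lemmas~\ref{lem:wrapped} and~\ref{lem:root}, we have $y^3\approx y^4$ for every $y$. Moreover,
\begin{equation}\label{eq:gen}
y^2\approx y^3,\quad\text{or}\quad y^2\approx uzzu'\text{ and }y^3\approx uzzzu'
\text{ with $zz$ wrapped.}
\end{equation}
Together with Lemma~\ref{lem:sound}, this proves the first two items of Theorem~\ref{thm:main}.

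\subsection{Normal forms}
\begin{lemma}\label{lem:confl}
The rewriting system is confluent. Moreover, if $W$ rewrites to $W'$ and $W$ contains a full word
of a base of length at least $n$, then so does $W'$.
\end{lemma}

\begin{proof}
Let $R$ be a reducible run of $W$ with base $x$ of length $p$. Let $R'$ be another run, with base
$z$ of length $n\ge p$. If $p=n$, the two runs share fewer than $p$ letters. If $p<n$, then $R'$
does not contain $R$ because $z$ is a base, and their intersection is not $z$-full by (S1). So in
both cases neither run contains the other, and their intersection is not $z$-full.

Disjoint runs do not interact. Otherwise, up to symmetry, $W=u\alpha o\beta v$, where $R'$ has
content $\alpha o$ and $R$ has content $o\beta$. Reducing $R$ has one of two outcomes.
\begin{itemize}
\item It gives $u\alpha o\beta'v$, where $\beta'$ is a prefix of $\beta$.
\item It gives $u\alpha o'v$, where $o'$ is an $x$-full proper prefix of $o$. Then $p<n$, and $o$
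is obtained from $o'$ by $n$-steps, so $\alpha o'$ is $z$-full by (S3).
\end{itemize}
A $z$-full word survives in both cases. Since an $x$-full word survives as well, the second
assertion follows.

Assume now that $R'$ is reducible too. As $o$ is not $z$-full, (S2) shows that reducing $R'$ gives
$u\alpha'o\beta v$, where $\alpha'$ is a suffix of $\alpha$ and $\alpha'o$ is $z$-full. In the first
case above, both results rewrite to $u\alpha'o\beta'v$. In the second case, $\alpha'o'$ is $z$-full
by (S3), and both results rewrite to $u\alpha'o'v$. The system is thus locally confluent. Its rules
shorten words, so it is confluent. \qed
\end{proof}

Each class therefore contains exactly one irreducible word, which is its unique shortest word.

The construction is effective. By Lemma~\ref{lem:wrapped}, the shortest $x$-full word ending at a
given position has length at most $3|x|$. So, given the bases shorter than $n$, a finite search
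determines the bases of length $n$, their maps $\lambda$ and $\rho$, and their wrapped intervals. By
(S1), only bases of length at most $|w|$ are needed to reduce $w$. This proves the third item of
Theorem~\ref{thm:main}, and that the set of wrapped squares is decidable.

\subsection{Counting the divisors}
\begin{lemma}\label{lem:div}
Every irreducible divisor of a word of length $K$ has length at most $K^2+3K$.
\end{lemma}

\begin{proof}
Let $w$ be the normal form of the given word. By Lemma~\ref{lem:confl} and (S1), every base having a
full word in a member of the class of $w$ has length at most $K$.

We claim that every irreducible factor $f$ of a word $W\approx w$ is obtained, by left and right
$(K+1)$-steps, from a word $f_0$ which is either a factor of $w$ or $x$-periodic for a base $x$ with
$|x|\le K$. We argue by induction on the length of a reduction from $W$ to $w$. Let $W'$ be the next
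word, obtained by reducing a run $R$. Being irreducible, $f$ does not contain $R$. If $f$ lies in $R$,
take $f_0=f$.

Otherwise $f$ meets $R$ in a prefix or a suffix of $R$, possibly empty. If this part is no longer than
the shortened run, then $f$ occurs in $W'$. If it is longer, then $f$ is obtained by steps from a factor
of $f$ that occurs in $W'$. The induction hypothesis proves the claim in both cases.

A fourth power of a base is reducible, so $|f_0|\le4K$. The letters of $f$ to the right of $f_0$ form a
tail of order $K+1$, if we take a fresh letter as its last component. By Lemma~\ref{lem:tail}(4) there
are at most $K(K-1)/2$ of them. The same bound holds on the left. \qed
\end{proof}

So a word $w$ has finitely many divisors modulo $\approx$. Collapsing all the other elements of
$A^*/{\approx}$ into a zero gives a finite monoid that recognises the class of $w$. This monoid
satisfies $x^3=x^4$, so the class is star-free by Sch\"utzenberger's theorem~\cite{Sch65}. This
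completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
We finish with Corollary~\ref{cor:main}. If the $\approx$-class of $w$ contains no wrapped square, then
by~\eqref{eq:gen} it is closed under exchanging $y^2$ and $y^3$ for every $y$. By
Lemma~\ref{lem:sound}, it is then the $\sim_2$-class of $w$.

A wrapped square $zz$ is irreducible. Indeed, the rules of shorter bases do not apply because $z$ is a
base, those of $z$ because of (S2), and the others because of (S1). So it is enough to search for
irreducible words $u$, $zz$, $v$, within the bound of Lemma~\ref{lem:div}, such that $zz$ is wrapped and
$uzzv\approx w$. \qed

\section*{Conclusion}
We proved that the relations $x^2=x^3$ other than the wrapped ones, together with all the relations
$x^3=x^4$, define a congruence with star-free classes and computable normal forms.

Brzozowski's conjecture would follow from the same proof if every long interval could be declared full.
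The one step that would need a new argument is Lemma~\ref{lem:shift}(1). It moves a tail back by one
period, and after a wrapped word the repetition that continues the tail no longer fits in the available
context. We know of no counterexample to Theorem~\ref{thm:stab} in that setting, and we expect the
conjecture to be true.

\end{document}
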